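# On the higher Hadwiger invariants

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Zakharevich's higher scissors congruence groups $K_m$ for polytopes in $\mathbb R^n$ moved by translations. They are graded by the weight $q$ of dilations. For all $m$ and $n$, we show that a class of weight $q\le n$ is determined by its residues along faces of dimension $q$. For $q\ge 2m+2$, and in every weight when $m\le 1$, explicit Hadwiger invariants are complete, and we find all relations between them. For $m=0$ this is the theorem of Jessen–Thorup, Sah and Dupont. For $m=1$ it computes the abelianization of the group of polytope exchange transformations in every dimension.

## 0. Introduction

Two polytopes in $\mathbb R^n$ are scissors congruent under translations if and only if they have the same *Hadwiger invariants*. These are signed sums of volumes of faces, one for each flag of linear subspaces. This theorem is due to Jessen and Thorup [JT] and to Sah [Sa]. Dupont [Du] gave a homological proof and determined the relations between the invariants.

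Zakharevich [Z] realized the scissors congruence group as the first member $K_0$ of a sequence of groups $K_m$. The *higher scissors congruence problem* ([M], Problem 1.3) asks for a computation or a geometric description of the $K_m$. We treat the case of translations.

On the line, $K_m=\Lambda^{m+1}_{\mathbb Q}\mathbb R$ by [M]. For $m=1$, this is Sah's theorem that the Sah–Arnoux–Fathi invariant gives the abelianization of the group of interval exchanges (see [V]). Cornulier and Lacourte [CL] extended Sah's theorem to exchanges of boxes with axis-parallel sides. For arbitrary polytopes, Malkiewich [M] expressed $K_m$ as a group homology, and in the plane his formula can be evaluated directly. Bohmann, Gerhardt, Malkiewich, Merling and Zakharevich [BGMMZ] attached an invariant of $K_m$ to every invariant of $K_0$. As far as we know, no complete system of invariants was available for any $m\ge1$ and $n\ge3$.

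Our *first* result holds in all degrees and dimensions. A class of weight $q\le n$ is determined by its residues along $q$-dimensional faces (Main Theorem 2.2.1).

The *second* is an explicit computation. If $q\ge 2m+2$ or $m\le1$, the Hadwiger invariants embed the part of weight $q$, and we determine their image (Main Theorem 2.2.2). For fixed $m\geq 2$, this covers all but $m+1$ of the weights, in every dimension. The remaining weights are detected in dimension at most $2m+1$, but we do not compute them explicitly.

The *third* is the resulting computation of the abelianization of the group of piecewise translations of any polytope (Theorem 2.3.1).

The proof has three steps.

*Step 1.* We filter polyhedral chains by dimension and obtain a spectral sequence of residues. On its $E^2$-term, every coordinate on which a class really depends contributes at least one to its weight. Lower bounds of this kind for the eigenvalues of multiplication by an integer are used for powers of elliptic curves in [BL], 6.2, and [W], 1.6.

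*Step 2.* By Step 1, the $E^2$-terms are polynomial functors. Extensions between such functors are computed by modules over $k^{\otimes q}\rtimes\mathfrak S_q$, where $k$ is the ground field.

*Step 3.* The relevant module is the ideal of the locus where $q-m$ of $q$ points coincide. We bound the representations of $\mathfrak S_q$ in its syzygies, using Kostant's theorem [Ko].

Section 1 sets up residues and weights. Section 2 constructs the invariants and states the results. Section 3 contains the proofs.

## 1. Translational scissors congruence groups

Subsection 1.1 fixes the notation and recalls the link with $K$-theory. Subsection 1.2 contains the only geometric argument of the paper.

### 1.1 The geometric set-up

Fix a subfield $k\subset\mathbb R$. The case of interest is $k=\mathbb R$, but the proofs pass through finitely generated fields. The letters $U,V$ denote finite dimensional $k$-vector spaces, also viewed as discrete groups. The symbols $\otimes$ and $\Lambda$ without subscript refer to $\mathbb Q$. Thus $H_j(V,\mathbb Q)=\Lambda^jV$.

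Let $\mathcal C_s(V)$ be the $\mathbb Q$-vector space of polyhedral $s$-chains in $V$. It is generated by oriented affine $s$-simplices, modulo subdivision and degenerate simplices. The complex $\mathcal C_\bullet(V)$ is functorial for affine maps, and it resolves $\mathbb Q$. We have $\mathcal C_s(V)=\bigoplus_A C(A)$, where $A$ runs through the affine subspaces of dimension $s$, and $C(A)$ denotes the chains of top dimension in $A$.

**Definition 1.1.1.** $K_m(V):=H_m(V,C(V))$, where $V$ acts by translations.

For a non-empty $n$-dimensional polytope $P\subset\mathbb R^n$, let $\mathrm{PET}(P)$ be the group of *polytope exchange transformations* of $P$. An element $g$ cuts $P$ into finitely many polytopes $P_i$ and translates them by vectors $v_i$, so that they tile $P$ again. Maps that agree almost everywhere are identified.

**Theorem 1.1.2** ([M], [KLMMS], [BGMMZ]). *Let $k=\mathbb R$ and $V=\mathbb R^n$.*

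(a) *$K_m(V)$ is Zakharevich's $m$-th scissors congruence group for the group of translations.*

(b) *The map $g\mapsto\sum_i[v_i]\otimes P_i$ induces an isomorphism $\mathrm{PET}(P)^{\rm ab}\cong K_1(V)$.*

Part (a) is [M], Theorem 1.6. Part (b) combines (a), the trace of [BGMMZ], and the version for translations of [KLMMS], Theorem C. We use this theorem only to interpret our results.

**Definition 1.1.3.** The *residue complex* $\mathcal K_{\bullet,m}(V)$ has the terms
$$\mathcal K_{s,m}(V):=H_m(V,\mathcal C_s(V))=\bigoplus_{\dim U=s}K_m(U).$$
The sum runs over linear subspaces, and the equality is Shapiro's lemma. The differential, called the *residue*, is induced by the boundary of chains. We write $E_{s,m}(V)$ for the homology at $\mathcal K_{s,m}(V)$.

Both $\mathcal K_{s,m}$ and $E_{s,m}$ are functors for all linear maps. They vanish in dimension less than $s$.

### 1.2 Weights

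Let $V=V'\oplus L$ with $\dim L=1$, and let $p:V\to V'$ be the projection. Call an affine subspace *vertical* if it is stable under $L$. As a $V$-module, $\mathcal C_s(V)=\mathcal C^v_s\oplus\mathcal C^h_s$, where the two summands collect the vertical and the non-vertical subspaces. Let $\partial^h$ be the non-vertical component of the boundary.

**Lemma 1.2.1.** (a) *The sequence*
$$0\to\mathcal C^v_{s+1}\xrightarrow{\ \partial^h\ }\mathcal C^h_s\xrightarrow{\ p_*\ }\mathcal C_s(V')\to0$$
*is exact.*

(b) *The kernel $Z_\bullet$ of $p_*:\mathcal C_\bullet(V)\to\mathcal C_\bullet(V')$ is contractible as a complex of $V$-modules.*

*Proof.* (a) The map $p_*$ is onto, and $p_*\partial^h=0$ because $p_*$ kills vertical chains. We may work inside one vertical subspace $A$ of dimension $s+1$.

A chain in $C(A)$ is a piecewise constant function with bounded support. If it does not jump across non-vertical hyperplanes, it is constant on almost every vertical line, hence zero.

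Let $c$ be a non-vertical $s$-chain in $A$ with $p_*c=0$. Choose a non-vertical hyperplane of $A$ below its support, and join each simplex of $c$ to this hyperplane by a vertical prism. The bases of the prisms cancel, so their sum has non-vertical boundary $c$.

(b) By (a), $\partial$ is injective on $\mathcal C^v_{s+1}$, and $Z_s=\mathcal C^v_s\oplus\partial\,\mathcal C^v_{s+1}$. **q.e.d.**

Let $[2]$ be the operator induced by multiplication by $2$ on $V$. The subscript $(q)$ denotes its generalized eigenspace for the eigenvalue $2^q$, the part of *weight* $q$.

**Proposition 1.2.2.** *If $n=\dim V\ge1$, then*
$$K_m(V)=\bigoplus_{q=m+1}^{m+n}K_m(V)_{(q)}.$$

*Proof.* For $n=1$, $C(V)$ is the augmentation ideal of $\mathbb Q[V]$, so $K_m(V)=\Lambda^{m+1}V$. For $n\ge2$, Lemma 1.2.1 (a) with $s=n-1$ and the Künneth formula give an exact sequence
$$\bigoplus_a\Lambda^aL\otimes K_{m+1-a}(V')\to K_m(V)\to\bigoplus_{H}K_m(H),$$
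where $H$ runs through the hyperplanes not containing $L$. Now use induction on $n$. **q.e.d.**

## 2. The formalism of Hadwiger invariants

We define the invariants in 2.1, state the main results in 2.2, and specialize to degree one in 2.3. The two main theorems are proved in Section 3.

### 2.1 Construction of the invariants

An *$r$-flag* in $V$ is a chain $\Phi=(V=U_n\supset U_{n-1}\supset\dots\supset U_r)$ of linear subspaces with $\dim U_i=i$. Iterating the residue along $\Phi$ gives
$$\mathrm{Res}_\Phi:K_m(V)\to K_m(U_r).$$

The classical Hadwiger invariant is a translation invariant map $C(V)\to\Lambda^r_kU_r$. One takes the part of the boundary parallel to $U_{n-1}$, then the part of its boundary parallel to $U_{n-2}$, and so on. At the end one takes the total oriented volume.

**Definition 2.1.1.** The *Hadwiger invariant* of $\Phi$ in degree $m$ is the map induced on homology,
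$$\mathrm{Had}_\Phi:K_m(V)\to\Lambda^mV\otimes\Lambda^r_kU_r .$$

For the trivial flag in a space $U$ we write $\mathrm{vol}_U$. Then $\mathrm{Had}_\Phi=\mathrm{vol}_{U_r}\circ\mathrm{Res}_\Phi$. This map vanishes in all weights other than $r+m$.

For $q=r+m$, let
$$\tau_r:\Lambda^qV\to\Lambda^mV\otimes\Lambda^rV\to\Lambda^mV\otimes\Lambda^r_kV$$
be the coproduct of the exterior algebra, followed by the projection. If $\dim U=r$, put $G_m(U):=\tau_r(\Lambda^qU)$.

**Lemma 2.1.2.** *Let $\dim U=r\ge 1$ and $q=r+m$.*

(a) *The edge morphism $\Lambda^qU=H_q(U,\mathcal C_\bullet(U))\to K_m(U)$, followed by $\mathrm{vol}_U$, is $\pm\tau_r$. The sign depends only on $r$ and $m$.*

(b) *Let $I_U$ be the kernel of the multiplication $U\otimes k\to U$, with $k$ acting on the second factor. If $r>m$, then*
$$G_m(U)=\Lambda^m_k(I_U)\otimes_k\Lambda^r_kU\ \subset\ \Lambda^mU\otimes\Lambda^r_kU .$$
*If $r=m=1$, then $G_1(U)=\Lambda^2U\subset U\otimes U$.*

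*Proof.* (a) Up to sign, the edge morphism is the cap product with the class in $H^r(U,C(U))$ of the resolution $\mathcal C_\bullet(U)$. This class sends $[v_1|\dots|v_r]$ to the simplex $(0,v_1,v_1+v_2,\dots)$, whose volume is $v_1\wedge\dots\wedge v_r/r!$. Its image in $H^r(U,\Lambda_k^rU)$ is therefore the projection $\Lambda^rU\to\Lambda^r_kU$. The cap product with the latter is $\pm\tau_r$.

(b) The $k$-linear extension of $\tau_r$ to $\Lambda^q_k(U\otimes k)$ has the stated image, as one sees by splitting $U\otimes k\cong I_U\oplus U$. It remains to show that $G_m(U)$ is stable under $k$.

Choose a basis $(e_i)$ of $U$, and consider a product of $q$ vectors of the form $ae_i$ with non-zero image. Every index $i$ occurs. Since $q<2r$, some index occurs only once, and $\tau_r$ is $k$-linear in that entry. The last assertion is clear. **q.e.d.**

### 2.2 Statement of the main results

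Let $n=\dim V$.

**Main Theorem 2.2.1.** *For all $m$ and all $s>q$, we have $E_{s,m}(V)_{(q)}=0$. Thus, for $q<n$, the sequence*
$$0\to K_m(V)_{(q)}\to\bigoplus_{\dim U=n-1}K_m(U)_{(q)}\to\dots\to\bigoplus_{\dim U=q}K_m(U)_{(q)}$$
*is exact. In particular, a class of weight $q\le n$ vanishes if and only if its residues along all $q$-flags vanish.*

**Main Theorem 2.2.2.** *Let $1\le r\le n$ and $q=r+m$. Assume that $r\ge m+2$ or $m\le1$.*

(a) *The sequence*
$$0\to K_m(V)_{(q)}\to\dots\to\bigoplus_{\dim U=r+1}K_m(U)_{(q)}\to\bigoplus_{\dim U=r}K_m(U)_{(q)}\xrightarrow{\ \sum\mathrm{vol}_U\ }\Lambda^mV\otimes\Lambda^r_kV$$
*is exact. For $\dim U=r$, the map $\mathrm{vol}_U$ identifies $K_m(U)_{(q)}$ with $G_m(U)$.*

(b) *The Hadwiger invariants identify $K_m(V)_{(q)}$ with the group of finitely supported families $(h_\Phi)$, indexed by the $r$-flags, such that $h_\Phi\in G_m(U_r)$ and the following relations hold. For each $i$ with $r\le i<n$, and each choice of the $U_j$ with $j\neq i$,*
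$$\sum_{U_i}h_\Phi=0\quad\text{in }\Lambda^mV\otimes\Lambda^r_kV .$$

Since residues and invariants respect the weights, the two theorems give:

**Corollary 2.2.3.** *Let $n\ge2m+1$. A class in $K_m(V)$ is zero if and only if its Hadwiger invariants vanish and its residues along all $(2m+1)$-flags vanish.*

**Open Problem 2.2.4.** Describe $K_m(U)_{(q)}$ explicitly for $m\ge2$ and $\dim U\le q\le2m+1$.

Remark 3.3.4 explains why these cases are of a different nature.

### 2.3 Polytope exchange transformations

Let $k=\mathbb R$ and $V=\mathbb R^n$. If $g\in\mathrm{PET}(P)$ moves the pieces $P_i$ by the vectors $v_i$, put
$$\mathrm{SAF}_\Phi(g):=\sum_iv_i\otimes\mathrm{Had}_\Phi(P_i)\ \in\ V\otimes\Lambda^r_{\mathbb R}U_r .$$
For $n=1$, this is the Sah–Arnoux–Fathi invariant.

**Theorem 2.3.1.** *Let $P$ be a non-empty polytope of dimension $n\ge 1$.*

(a) *An element $g\in\mathrm{PET}(P)$ is a product of commutators if and only if $\mathrm{SAF}_\Phi(g)=0$ for all $r$-flags $\Phi$ with $1\le r\le n$.*

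(b) *The $\mathrm{SAF}_\Phi$ identify $\mathrm{PET}(P)^{\rm ab}$ with the group of finitely supported families $(h_\Phi)$ that satisfy the relations of 2.2.2 (b) for each $r$, and for which*
$$h_\Phi\in\Lambda^2U_1\quad(r=1),\qquad h_\Phi\in\ker\bigl(U_r\otimes\Lambda^r_{\mathbb R}U_r\to U_r\otimes_{\mathbb R}\Lambda^r_{\mathbb R}U_r\bigr)\quad(r\ge2).$$

*Proof.* Combine 1.1.2 (b), 1.2.2, 2.1.2 (b), and 2.2.2 for $m=1$. **q.e.d.**

## 3. The proofs

Subsection 3.1 proves the first main theorem. Subsection 3.2 translates extensions of functors into module theory. Subsections 3.3 and 3.4 contain the commutative algebra, first over polynomial rings and then over fields. Subsection 3.5 proves the second main theorem.

Let $\mathcal F$ be the category of functors from finite dimensional $k$-vector spaces, with all linear maps, to $\mathbb Q$-vector spaces. For $F\in\mathcal F$, let $\varepsilon_i$ be the idempotent on $F(k^n)$ induced by setting the $i$-th coordinate to zero. The *cross effect* $\mathrm{cr}_nF$ is the intersection of the kernels of the $\varepsilon_i$. It is exact in $F$, and
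$$F(k^n)\cong\bigoplus_{I\subset\{1,\dots,n\}}\mathrm{cr}_{|I|}F.\tag{1}$$

### 3.1 Proof of Main Theorem 2.2.1

**Proposition 3.1.1.** *All weights of $\mathrm{cr}_nE_{s,m}$ are at least $n$.*

*Proof.* In the situation of 1.2, let $t$ be the automorphism that is $2$ on $L$ and the identity on $V'$. A prime will denote the localization of a $\mathbb Q[t]$-module that inverts all $t-2^a$ with $a\ge1$.

We have
$$H_j(V,\mathcal C_s(V'))=\bigoplus_a\Lambda^aL\otimes\mathcal K_{s,j-a}(V'),$$
and $t$ acts by $2^a$ on the $a$-th summand. The localization is therefore $\mathcal K_{s,j}(V')$. The map from $\mathcal K_{s,j}(V)$ to this group is surjective, because $p$ has a section. So the long exact homology sequence gives short exact sequences of complexes
$$0\to H_m(V,Z_\bullet)'\to\mathcal K_{\bullet,m}(V)'\to\mathcal K_{\bullet,m}(V')\to0 .$$
The first complex is acyclic by 1.2.1 (b). Hence each element of the kernel of $E_{s,m}(V)\to E_{s,m}(V')$ is killed by a product of operators $t-2^a$ with $a\ge1$.

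Apply this to each coordinate axis of $k^n$. We obtain commuting, locally finite operators $t_1,\dots,t_n$ on $\mathrm{cr}_nE_{s,m}$, whose eigenvalues are positive powers of $2$. Their product is $[2]$. **q.e.d.**

*Proof of Main Theorem 2.2.1.* Let $F=(E_{s,m})_{(q)}$ with $s>q$. Then $\mathrm{cr}_nF=0$ for $n>q$ by 3.1.1, and for $n<s$ because $F(k^n)=0$. By (1), $F=0$. **q.e.d.**

### 3.2 Polynomial functors

The material of this subsection is of a standard kind, going back to Eilenberg–Mac Lane and Pirashvili; compare [Dj]. We include the proofs.

Fix $q\ge1$. Let $\mathcal P_q\subset\mathcal F$ consist of the functors $H=H_{(q)}$ with $\mathrm{cr}_nH=0$ for $n>q$. This class is stable under subquotients and sums. It contains $\Lambda^q$, the functor $T^q:V\mapsto V^{\otimes q}$, and, by 3.1.1, all $(E_{s,m})_{(q)}$.

Put $A:=k^{\otimes q}$ and $c(H):=\mathrm{cr}_qH\otimes\mathrm{sgn}$. Say that a representation of $\mathfrak S_q$ has *property $(N_n)$* if it has no non-zero vector on which a Young subgroup with at most $n$ blocks acts by the sign.

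**Lemma 3.2.1.** *Let $F,H\in\mathcal P_q$.*

(a) *Diagonal and permutation matrices make $c(H)$ a module over $A\rtimes\mathfrak S_q$, and*
$$\mathrm{Ext}^j_{\mathcal F}(F,H)=\mathrm{Ext}^j_{A\rtimes\mathfrak S_q}(c(F),c(H)).$$

(b) *If $H(k^n)=0$, then $c(H)$ has property $(N_n)$.*

*Proof.* (a) Let $x\in\mathrm{cr}_qH$. We claim that the map $V^q=\mathrm{Hom}(k^q,V)\to H(V)$, $v\mapsto H(v)x$, is additive in each variable. Let $y\in H(k^{q+1})$ be the image of $x$ under $e_1\mapsto e_0+e_1$. It is killed by $\varepsilon_0\varepsilon_1$ and by the $\varepsilon_i$ with $i\ge2$. Since $\mathrm{cr}_{q+1}H=0$, we get $y=\varepsilon_0y+\varepsilon_1y$, which proves the claim.

The claim gives the module structure, and $\mathrm{Hom}(T^q,H)=\mathrm{cr}_qH$. The same argument shows that $[2]$ acts by $2^n$ on the last non-zero cross effect $\mathrm{cr}_nH$. So $\mathrm{cr}_qH=0$ implies $H=0$.

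It follows that $F$ has a resolution by sums of copies of $T^q$. The functor $c$ turns it into a free resolution of $c(F)$. It remains to show that $\mathrm{Ext}^j_{\mathcal F}(T^q,H)=0$ for $j>0$.

Let $\bar P(V)=\mathbb Q[V]/\mathbb Q[0]$. The functor $\bar P^{\otimes n}$ is projective and represents $\mathrm{cr}_n$. Take the normalized bar complex of $V$ in positive degrees, and form its $q$-th tensor power. Its terms are sums of copies of $\bar P^{\otimes n}$ in degrees $n\ge q$, so $\mathrm{Hom}(-,H)$ of this complex is concentrated in degree $q$.

Its homology is $T^q$ in degree $q$. On the homology in degree $n>q$, the natural operator $[2]-2^n$ is zero, whereas it is invertible on $H$. So these higher homology functors have no Ext into $H$. The required vanishing follows.

(b) Let $Y$ be a Young subgroup with at most $n$ blocks. Let $w$ send $e_i$ to the sum of the $e_j$ in the block of $i$. It has rank at most $n$, so $H(w)=0$. By additivity, the component of $H(w)x$ in $\mathrm{cr}_qH$ is $\sum_{\sigma\in Y}\sigma x$. Hence $\mathrm{cr}_qH$ has no $Y$-invariants. **q.e.d.**

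**Lemma 3.2.2.** *If $H\in\mathcal F$ and $H(k^s)=0$, then $\mathrm{Ext}^\bullet_{\mathcal F}(\mathcal K_{s,m},H)=0$.*

*Proof.* Let $I_s$ be the quotient of the projective functor $\mathbb Q[\mathrm{Hom}(k^s,-)]$ by the span of the non-injective maps. That span is filtered by rank, and its graded pieces are sums of functors $I_{s'}$ with $s'<s$. By induction, $\mathrm{Ext}^\bullet(I_s,H)=0$.

Now $\mathcal K_{s,m}=I_s\otimes_{\mathrm{GL}_s(k)}K_m(k^s)$, and each $I_s(V)$ is free over $\mathrm{GL}_s(k)$. So $\mathcal K_{s,m}$ has a resolution by sums of copies of $I_s$. **q.e.d.**

### 3.3 Syzygies of partial diagonals. I

Let $W$ be a finite dimensional $\mathbb Q$-vector space, and let $N\subset\mathbb Q^q$ be the subspace of vectors with sum zero. Put
$$B=\mathrm{Sym}(W)^{\otimes q},\qquad B'=\mathrm{Sym}(W\otimes N)\subset B .$$
Thus $B$ is the ring of polynomial functions of $q$ points of $W^*$, and $B'$ is the subring of translation invariant functions. Let $\mathfrak a\subset B'$ be the ideal of functions that vanish whenever $r$ of the points coincide, where $q=r+m$.

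For a bounded complex $M$ of graded $B'$-modules, $\mathrm{Tor}_j(M)$ will mean $\mathrm{Tor}^{B'}_j(M,\mathbb Q)$. It is the homology of the Koszul complex $\Lambda(W\otimes N)\otimes M$. A further subscript $d$ denotes the internal degree, that is, the degree in $W$.

The *size* of the irreducible representation attached to a partition $\lambda$ is $\lambda_2+\lambda_3+\cdots$. Tensoring with $N$ lowers sizes by at most one. The constituents of a representation induced from $\lambda\boxtimes\mu$ have size at least that of $\lambda$.

**Proposition 3.3.1.** *Assume that $r\ge m+2$ or $(r,m)=(2,1)$. Then every constituent $\lambda$ of $\mathrm{Tor}_j(\mathfrak a)$ has size at least $m+1-j$. Equivalently, $\lambda_1\le r-1+j$.*

We shall use the following case of Kostant's theorem. Consider the complex with terms $\Lambda^a\mathcal W\otimes(\mathbb Q\oplus\mathcal W)^{\otimes n}$. Its differential replaces a tensor factor $w\in\mathcal W$ by $1$ and moves $w$ to the exterior algebra. Let $e$ denote the number of tensor factors equal to $1$.

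**Lemma 3.3.2** ([Ko]). *If the representation $\lambda$ of $\mathfrak S_n$ occurs in the part of $H^a$ with given $e$, then $e=\lambda_{a+1}$. This also holds for a super vector space $\mathcal W$.*

*Proof.* By Schur–Weyl duality, the $\lambda$-part computes the cohomology of the abelian nilradical $\mathrm{Hom}(\mathcal W,\mathbb Q)\subset\mathfrak{gl}(\mathbb Q\oplus\mathcal W)$ with coefficients in the module of highest weight $\lambda$. By Kostant's theorem, a non-zero $H^a$ is irreducible under $\mathrm{GL}_1\times\mathrm{GL}(\mathcal W)$, of highest weight
$$(\lambda_{a+1}-a;\ \lambda_1+1,\dots,\lambda_a+1,\lambda_{a+2},\dots).$$
The group $\mathrm{GL}_1$ acts on our cochains with weight $e-a$, so $e=\lambda_{a+1}$. The statement asserts the vanishing of certain Schur functors of $\mathcal W$, so it extends to super vector spaces. **q.e.d.**

Let $\mathfrak n\subset\mathrm{Sym}(W)$ be the augmentation ideal. Let $\mathrm{Fil}^iB$ be the ideal spanned by the tensors with at least $i$ factors in $\mathfrak n$. Let $\Omega^\bullet=\Lambda^\bullet W\otimes B$ be the de Rham complex along the simultaneous translations of the $q$ points. It is a $B'$-linear resolution of $B'$. We filter it by
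$$\mathrm{Fil}^i\Omega^a=\Lambda^aW\otimes\mathrm{Fil}^{i-a}B .$$

**Lemma 3.3.3.** *If $d>J+i$, every constituent of $\mathrm{Tor}_J(\mathrm{gr}^i\Omega)_d$ has size at least $q-i-J$.*

*Proof.* The differential of $\mathrm{gr}\,\Omega$ is $B$-linear. We may therefore replace $\Lambda(W\otimes N)$ in the Koszul complex by its resolution $\mathrm{Sym}(W)\otimes\Lambda(W\otimes\mathbb Q^q)$, whose differential $\iota$ is induced by the sum $\mathbb Q^q\to\mathbb Q$. The resulting complex is
$$\mathrm{Sym}(W)\otimes\Lambda(W)\otimes M^{\otimes q},\qquad M=(\mathbb Q\oplus\mathfrak n)\otimes\Lambda(W).$$
In $M$, the exterior degree is the homological degree, and $\mathfrak n$ has filtration degree $1$. The generators of the outer $\mathrm{Sym}(W)$ have $(d,J,i)=(1,0,0)$. Those of the outer $\Lambda(W)$ have $(d,J,i)=(1,-1,1)$.

The differential has three parts.

- The Koszul differential $\delta$ of each factor $M$, which is zero on $\mathbb Q\otimes\Lambda(W)$.
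- The map $\iota$, which moves an exterior generator of a factor $M$ to the outer $\mathrm{Sym}(W)$.
- The de Rham part, which replaces a linear polynomial in a factor $M$ by $1$ and moves it to the outer $\Lambda(W)$.

Split $M=M_{\le1}\oplus M_{\ge2}$ by internal degree. Then $M_{\le1}=\mathbb Q\oplus\mathcal W$, where $\mathcal W$ is the sum of an even and an odd copy of $W$, and $\delta$ vanishes on $M_{\le 1}$.

Filter the complex by the total internal degree of the factors lying in $M_{\ge2}$. In the associated graded complex, only $\delta$ acts on these factors. The other factors, together with $\mathrm{Sym}(W)\otimes\Lambda(W)$, form the complex of 3.3.2. So the homology of the associated graded complex is a sum of representations induced from
$$H^a\otimes H(M_{\ge2},\delta)^{\otimes(q-n)},\qquad 0\le n\le q .$$

The modules $\mathbb Q$ and $\mathfrak n$ have linear resolutions over $\mathrm{Sym}(W)$. Hence $d=J+i$ on $H(M,\delta)$, and consequently $d-J-i=a$ on the displayed term. Our hypothesis thus means $a\ge1$. By 3.3.2, all sizes are then at least $e$.

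Finally, each of the $q-e$ factors other than $1$ contributes at least one to $J+i$, and the outer generators contribute zero. So $e\ge q-i-J$. **q.e.d.**

*Proof of Proposition 3.3.1.* Suppose first that $r\ge m+2$. Put $Y=\mathrm{Fil}^{m+1}\Omega$. The ideal $\mathrm{Fil}^{m+1}B$ consists of the functions that vanish whenever $r$ of the points are zero. Hence $H^0(Y)=\mathfrak a$.

We claim that for every $j\in\mathbb Z$, all sizes in $\mathrm{Tor}_j(Y)_d$ are at least $m+1-j$.

*(i) Let $d\le j+m+1$.* The complex $Y$ lives in internal degrees at least $m+1$, and the chains of homological degree $j$ are $\bigoplus_a\Lambda^{j+a}(W\otimes N)\otimes Y^a$. So the cycles lie in $\Lambda^j(W\otimes N)\otimes\mathfrak a_{m+1}$. Here $\mathfrak a_{m+1}$ is the group $H^0$ of 3.3.2 for $\mathcal W=W$, $n=q$ and $e=r-1$. Its constituents have size $m+1$, and the claim follows.

*(ii) Let $d>j+m+1$.* Since $\mathrm{Tor}(\Omega)=\mathbb Q$ sits in internal degree zero, $\mathrm{Tor}_j(Y)$ is a quotient of $\mathrm{Tor}_{j+1}(\Omega/Y)$. Apply 3.3.3 with $J=j+1$ and $i\le m$. All sizes are at least $r-j-1\ge m+1-j$.

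Now suppose that $H^a(Y)\ne0$ for some $a\ge1$, and take $a$ maximal. This module is a quotient of $H^{a-1}(\Omega/Y)$, so its sizes are at most $m$. By Nakayama's lemma, its quotient $\mathrm{Tor}_{-a}(Y)$ is non-zero. This contradicts the claim. So $Y$ resolves $\mathfrak a$, and the claim is the assertion of the proposition.

It remains to treat $(r,m)=(2,1)$. Here $\dim N=2$, and only $j=0,1$ matter. Restriction to the three diagonals gives an exact sequence
$$0\to\mathfrak a\to B'\to\mathrm{Sym}(W)\otimes\mathbb Q^3\to\Gamma\to0 .$$
Pointwise multiplication identifies $\mathrm{Sym}^2N$ with $\mathbb Q^3$. It follows that $\mathfrak a$ starts with $\mathfrak a_2=\Lambda^2W\otimes\Lambda^2N$, which has size $2$. This settles the internal degrees $d\le j+2$.

It also follows that $\Gamma=\Gamma_0\oplus\Gamma_1=N^*\oplus W$, with action $(w\otimes u)\gamma=\gamma(u)w$. The module $\mathrm{Sym}(W)\otimes\mathbb Q^3$ is a sum of quotients of $B'$ by linear forms. So for $d\ge j+3$ we have $\mathrm{Tor}_j(\mathfrak a)_d=\mathrm{Tor}_{j+2}(\Gamma)_d$. This is zero unless $d=j+3$, where it is the cokernel of
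$$\Lambda^{j+3}(W\otimes N)\otimes N^*\to\Lambda^{j+2}(W\otimes N)\otimes W .$$

Given $u\in N$, choose $\gamma$ and $u'$ with $\gamma(u)=0$ and $\gamma(u')=1$. This shows that the image contains every element $(w_1\otimes u)\wedge\dots\wedge(w_{j+2}\otimes u)\otimes w$. Hence it contains $\Lambda^{j+2}W\otimes\mathrm{Sym}^{j+2}N\otimes W$. By Cauchy's formula, the cokernel involves only $\Lambda^2N$ for $j=0$, and only $\Lambda^2N\otimes N\cong N$ for $j=1$. These have sizes $2$ and $1$. **q.e.d.**

**Remark 3.3.4.** For $r=2$, $j=0$ and arbitrary $q$, the conclusion of 3.3.1 would say that the ideal of the big diagonal is generated by alternating polynomials. Already for $\dim W=2$, this is a deep theorem of Haiman [H].

### 3.4 Syzygies of partial diagonals. II

Let $J_r\subset\Lambda^q$ be the kernel of $\tau_r$. For $I\subset\{1,\dots,q\}$, let $\mathfrak p_I\subset A$ be the kernel of the map that multiplies the tensor factors indexed by $I$. From the definition of $\tau_r$,
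$$c(\Lambda^q)=A,\qquad c(J_r)=\mathfrak b:=\bigcap_{|I|=r}\mathfrak p_I .$$
In particular, $0=J_1\subset J_2\subset\dots\subset J_q$. We put $J_{q+1}:=\Lambda^q$.

**Proposition 3.4.1.** *Let $k$ be finitely generated over $\mathbb Q$, and let $q=r+m$ with $r\ge1$. Assume that $r\ge m+2$ or $m\le1$. If $H\in\mathcal P_q$ and $H(k^{r-1+j})=0$, then*
$$\mathrm{Ext}^j_{\mathcal F}(J_r,H)=0 .$$

*Proof.* We may assume $r\ge2$, so that $2r>q$. Put $n=r-1+j$. By 3.2.1, we must show that $\mathrm{Ext}^j_{A\rtimes\mathfrak S_q}(\mathfrak b,M)=0$ for every module $M$ with property $(N_n)$. This property passes to subquotients.

*(i) Reduction to simple modules.* The ring $A$ is noetherian, and $A\rtimes\mathfrak S_q$ is finite over the noetherian central subring $A^{\mathfrak S_q}$. Passing to a filtered colimit, we may assume that $M$ is finitely generated. By Artin–Rees, the completion of our Ext group at a maximal ideal $\mathfrak m$ of $A^{\mathfrak S_q}$ is the inverse limit of the groups $\mathrm{Ext}^j(\mathfrak b,M/\mathfrak m^lM)$. So we may assume that $M$ is simple.

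Then $M$ is a finite sum of $A$-modules $M/\mathfrak pM$, with $\mathfrak p$ maximal. Fix such a $\mathfrak p$, with residue field $\kappa$. It defines $q$ embeddings $k\to\kappa$. Group the indices into blocks according to equality of these embeddings, and let $S$ be the corresponding Young subgroup. Since $\mathrm{Ext}_{A\rtimes\mathfrak S_q}=(\mathrm{Ext}_A)^{\mathfrak S_q}$, it suffices to prove that
$$\mathrm{Hom}_{\kappa[S]}\bigl(\mathrm{Tor}^A_j(\mathfrak b,\kappa),\,M/\mathfrak pM\bigr)=0.\tag{2}$$

*(ii) Every constituent of $\mathrm{Tor}^A_j(\mathfrak b,\kappa)$ is an outer product of irreducible representations with at most $n$ columns.* We have $\mathfrak p_I\subset\mathfrak p$ exactly when $I$ lies in one block. If all blocks have fewer than $r$ elements, then $\mathfrak b_{\mathfrak p}=A_{\mathfrak p}$, and the assertion is clear.

Otherwise there is one block with $q_1\ge r$ elements, and all other blocks have fewer than $r$. Let $W\subset k$ be the span of a transcendence basis, and form $\mathfrak a\subset B'$ for the $q_1$ indices of the large block. The ring $A$ is flat over $B'$, and $B'\to\kappa$ is the augmentation.

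The field $k$ is finite and separable over $\mathbb Q(W)$, so its tensor powers over $\mathbb Q(W)$ are products of fields. Hence, for $I$ in the large block, the ideal $(\mathfrak p_I)_{\mathfrak p}$ is generated by the differences $w_i-w_{i'}$ with $w\in W$ and $i,i'\in I$. By flatness, $\mathfrak b_{\mathfrak p}=\mathfrak a\otimes_{B'}A_{\mathfrak p}$, and
$$\mathrm{Tor}^A_j(\mathfrak b,\kappa)=\mathrm{Tor}_j(\mathfrak a)\otimes\kappa .$$
The symmetric groups of the small blocks act trivially. For the large block, apply 3.3.1 to the pair $(r,q_1-r)$, which satisfies its hypothesis.

*(iii) Proof of (2).* Let $\rho$ be a constituent as in (ii). Choose tableaux for its factors, and merge their first columns, their second columns, and so on. This gives a Young subgroup $S'$ with at most $n$ blocks, such that $S\cap S'$ acts by the sign on a non-zero vector of $\rho$. By Mackey's formula, $\mathrm{Ind}_S^{\mathfrak S_q}\rho$ violates $(N_n)$.

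On the other hand, $S$ is the stabilizer of the $\kappa$-point of $A\otimes\kappa$ defined by $\mathfrak p$. By the Chinese remainder theorem, $M\otimes\kappa$ maps onto $\mathrm{Ind}_S^{\mathfrak S_q}(M/\mathfrak pM)$. So $\rho$ does not occur in $M/\mathfrak pM$. **q.e.d.**

### 3.5 Proof of Main Theorem 2.2.2

All terms and maps in (a) commute with filtered unions of fields. So we may assume that $k$ is finitely generated. Fix $q$. We work in the derived category of $\mathcal F$, with homological numbering.

Consider the double complex formed by the bar complexes of $V$ with coefficients in the $\mathcal C_s(V)$. Apply the canonical truncation $\tau_{\ge m}$ to each bar complex, and take the total complex. Localize it over the polynomial ring in $[2]$ at the ideal $([2]-2^q)$, and lower all degrees by $q$. Call the result $X_m$. Then $X_0\cong\Lambda^q$, and there are exact triangles
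$$X_{m+1}\to X_m\to D_m .$$

Put $r=q-m$. The complex $D_m$ is the part of weight $q$ of the residue complex, with $(\mathcal K_{r+j,m})_{(q)}$ in degree $j$. By 1.2.2, it is zero in negative degrees. Its homology
$$H_j(D_m)=(E_{r+j,m})_{(q)}$$
lies in $\mathcal P_q$, vanishes on $k^{r-1+j}$, and is zero for $j>m$ by 2.2.1.

The complex $X_{m+1}$ is filtered by the $D_{m'}$ with $m'>m$, and the filtration is finite in each degree. The term of degree $i$ of such a $D_{m'}$ is a direct summand of some $\mathcal K_{s,m'}$ with $s\le r-1+i$. So $X_{m+1}$ has no homology in negative degrees, and 3.2.2 gives
$$\mathrm{Hom}(X_{m+1},H[j])=0\quad\text{whenever }H(k^{r-1+j})=0.\tag{3}$$

We prove by induction on $m$ that $X_m\to X_0$ identifies $X_m$ with $J_{r+1}$, and that $X_m\to D_m$ identifies $D_m$ with
$$G:=J_{r+1}/J_r .$$
For fixed $q$, the hypothesis of the theorem for $m$ implies the hypothesis for all smaller $m$. The first assertion holds for $m=0$. Assume that it holds for $m$.

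By 3.4.1, $\mathrm{Ext}^j(J_r,H_j(D_m))=0$ for all $j$. Hence $\mathrm{Hom}(J_r,D_m)=0$, and the inclusion $J_r\subset J_{r+1}\cong X_m$ lifts to a morphism
$$\beta:J_r\to X_{m+1}.$$

The map $\tau_r$ embeds $G$ in $\Lambda^m\otimes\Lambda^r_k$, so $G(k^{r-1})=0$. By (3), the composition $X_{m+1}\to J_{r+1}\to G$ is zero. So $X_{m+1}\to J_{r+1}$ factors through a morphism
$$\alpha:X_{m+1}\to J_r .$$

As $J_r\to J_{r+1}$ is injective, $\alpha\beta=\mathrm{id}$. Thus $X_{m+1}\cong J_r\oplus Q$, where $Q$ is the fibre of $\alpha$. The triangle gives $H_j(Q)=H_{j+1}(D_m)$ for $j\ge0$, so $H_j(Q)$ vanishes on $k^{r+j}$.

If $Q$ were non-zero, its lowest homology would give a non-zero morphism $X_{m+1}\to H_j(Q)[j]$, contrary to (3). So $Q=0$. Therefore $X_{m+1}\cong J_r$ and $D_m\cong G$, which completes the induction.

We have shown that $(E_{s,m})_{(q)}=0$ for $s>r$. We have also obtained a natural embedding
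$$(E_{r,m})_{(q)}\cong J_{r+1}/J_r\ \xrightarrow{\ \tau_r\ }\ \Lambda^m\otimes\Lambda^r_k .$$

If $\dim U=r$, then $J_{r+1}(U)=\Lambda^qU$ and $E_{r,m}(U)=K_m(U)$, and the map $H_0(X_m)\to H_0(D_m)$ at $U$ is the edge morphism. By 2.1.2 (a), the embedding at $U$ is $\pm\mathrm{vol}_U$, and its image is $G_m(U)$. By naturality, the embedding at any $V$ is induced by $\pm\sum_U\mathrm{vol}_U$. This proves (a), for every $k\subset\mathbb R$.

Part (b) follows from (a) by induction on $n$. For $n=r$ it is the last assertion of (a). For $n=r+1$, the exact sequence is the relation with $i=r$. For $n\ge r+2$, it identifies $K_m(V)_{(q)}$ with the kernel of
$$\bigoplus_{\dim U=n-1}K_m(U)_{(q)}\to\bigoplus_{\dim U=n-2}K_m(U)_{(q)} .$$
By induction, the source consists of the families that satisfy the relations with $i<n-1$, and the target is detected by its Hadwiger invariants. The kernel is therefore cut out by the relations with $i=n-1$. **q.e.d.**
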